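\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ovk}{\overline{K}}
\newcommand{\ovy}{\overline{Y}}
\newcommand{\ovu}{\overline{U}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\so}{\mathscr{O}}
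\newcommand{\sj}{\mathscr{J}}
\newcommand{\sff}{\mathscr{F}}
\newcommand{\sa}{\mathscr{A}}
\newcommand{\spp}{\mathscr{P}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\holim}{holim}

\begin{document}
\title[Syntomic cohomology as a fiber product]
{Syntomic cohomology of varieties over $p$-adic fields as a fiber product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nekov\'a\v{r} and Nizio{\l} on syntomic
cohomology of varieties over a $p$-adic field with arbitrary perfect residue field.
We define syntomic cohomology as a homotopy fiber product of \'etale cohomology and
filtered de Rham cohomology. Descent, the period map, the descent spectral sequence and
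the Chern classes can be read off from this definition. The comparisons with
log-syntomic cohomology and with extensions of potentially semistable representations
both reduce to one statement in Galois cohomology, which we prove by writing down a
cocycle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article gives a new proof of the main theorem of Nekov\'a\v{r} and Nizio{\l}
\cite[Theorem A]{NN}. The proof rests on a description of syntomic cohomology that
mentions neither Frobenius nor monodromy: it is the mapping fiber of the dual
exponential map.

\subsection{Statement of the main result}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field
$k$ is perfect of characteristic $p$, and let $G_K=\Gal(\ovk/K)$. Let $Y=(U,\ovu)$ be a
semistable pair over $K$ or $\ovk$, that is, a variety $U$ with a semistable
compactification over the integers (see Section \ref{pairs}). Write $\RG_{\crr}(Y)$ for
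its rational absolute log-crystalline cohomology. The log-syntomic cohomology of
Fontaine--Messing and Kato \cite{FM}, \cite{Ka} is the mapping fiber
\begin{equation}\label{logsyn}
\RG_{\syn}(Y,r):=\big[F^r\RG_{\crr}(Y)\xrightarrow{1-p^{-r}\phi}\RG_{\crr}(Y)\big],
\qquad r\geq 0.
\end{equation}
Over $\ovk$, its $h$-sheafification is by definition the geometric syntomic cohomology
$\RG_{\syn}(X_{\ovk,h},r)$. Let $H^i_{\st}(G_K,V)$ be the Yoneda group $\Ext^i(\Qp,V)$ in
the category of potentially semistable representations. For semistable $V$ one may use
the semistable category instead (Theorem \ref{ext}).

\begin{thmx}[Nekov\'a\v{r}--Nizio{\l}]\label{main}
One can attach to each variety $X$ over $K$, canonically and functorially, a graded
commutative dg $\Qp$-algebra $\RG_{\syn}(X_h,*)$ with the following properties.
\begin{enumerate}
\item It satisfies descent for $h$-hypercoverings, and
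$\RG_{\syn}(Y,*)\simeq\RG_{\syn}(U_h,*)$ naturally in the semistable pair $Y=(U,\ovu)$.
These two properties characterize it.
\item It is a Bloch--Ogus theory \cite{BO}.
\item $H^i_{\syn}(\Spec(K)_h,r)\simeq H^i_{\st}(G_K,\Qp(r))$ for all $i$.
\item There are functorial multiplicative period maps
\begin{align*}
\rho_{\syn}&:\RG_{\syn}(X_h,r)\to\RG(X_{\et},\Qp(r)),\\
\rho_{\syn}&:\RG_{\syn}(X_{\ovk,h},r)\to\RG(X_{\ovk,\et},\Qp(r)),
\end{align*}
and both become quasi-isomorphisms after applying $\tau_{\leq r}$.
\item There is a spectral sequence
$$E_2^{i,j}=H^i_{\st}(G_K,H^j(X_{\ovk,\et},\Qp(r)))\Longrightarrow H^{i+j}_{\syn}(X_h,r).$$
\item It maps canonically to the Hochschild--Serre spectral sequence, and the map on
abutments is $\rho_{\syn}$.
\item There are Chern classes $c^{\syn}_{i,j}:K_j(X)\to H^{2i-j}_{\syn}(X_h,i)$, and
$\rho_{\syn}$ takes them to the \'etale Chern classes.
\end{enumerate}
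\end{thmx}

\subsection{Construction of syntomic cohomology}
In \cite{NN}, syntomic cohomology is defined by $h$-sheafifying \eqref{logsyn}, and is then
rewritten in terms of Hyodo--Kato and de Rham cohomology. The rewriting depends on a
uniformizer, whereas alterations change the base field. One must therefore compare
Hyodo--Kato maps over different fields, prove Galois descent for \eqref{logsyn}, and work
with truncated hypercoverings. Property (6) requires further compatibilities and a
comparison theorem for exact couples. The arithmetic half of (4) is deduced from (6) and
from a vanishing theorem that Berger proves with $(\phi,\Gamma)$-modules.

None of these steps occurs here. We define syntomic cohomology by the homotopy cartesian
square
\begin{equation}\label{def}
\begin{gathered}\xymatrix{
\RG_{\syn}(X_h,r)\ar[r]^-{\rho_{\syn}}\ar[d] & \RG(X_{\et},\Qp(r))\ar[d]\\
F^r\RG_{\dr}(X)\ar[r]^-{\rho_{\dr}} & \RG\big(G_K,\RG(X_{\ovk,\et},\Qp)\otimes F^rB_{\dr}\big),
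}\end{gathered}
\end{equation}
where $\rho_{\dr}$ is Beilinson's de Rham period map. Products and $h$-descent are inherited
from the other three corners. Truncating the corners gives the spectral sequence together
with its map to the Hochschild--Serre spectral sequence. By Tate's theorem the cone of the
bottom row is $F^r\RG_{\dr}(X)[-1]$, so there is a distinguished triangle
\begin{equation}\label{triangle}
\RG_{\syn}(X_h,r)\xrightarrow{\rho_{\syn}}\RG(X_{\et},\Qp(r))\xrightarrow{\exp^*}F^r\RG_{\dr}(X)[-1].
\end{equation}
Its last term lies in degrees $>r$, which gives the arithmetic half of (4). For the
classifying space of $GL_n$ it lies in degrees $>2r$, which gives (7).

It remains to compare \eqref{def} with $\Ext$-groups and with \eqref{logsyn}. The map from
\eqref{logsyn} to \eqref{def} is canonical, so we can check that it is a quasi-isomorphism
one pair at a time, over a fixed field. D\'evissage then replaces the pair by a single
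isocrystal. In both comparisons degree $0$ is trivial and degree $1$ follows from the
$p$-adic monodromy theorem. Degree $2$ is settled by Proposition \ref{key}, whose proof
uses the cocycle
$$g\mapsto\log\big(g(\eta)/\eta\big),\qquad \eta=1-\pi/[\pi^\flat].$$

We use no result of \cite{NN}. We do use the theorems on which that article is built:
Beilinson's work on period maps (Theorem \ref{beil}), the theorems of Tate, Fontaine,
Colmez--Fontaine and Berger quoted in Section \ref{prelim}, and the general formalisms of
Gillet and D\'eglise--Mazzari. The one further input is a standard variant
\eqref{annulus} of the fundamental exact sequence.

\subsection{Related work}
D\'eglise and Nizio{\l} \cite{DN} interpret syntomic cohomology as a derived $\mathrm{Hom}$
of potentially semistable representations, and present a construction of this kind due to
Beilinson. This makes the spectral sequence transparent. Their link with \eqref{logsyn},
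however, is the Hyodo--Kato description of \cite{NN}.

The closest antecedent of \eqref{def} is in the work of Hauck \cite{Ha}. He defines
syntomic cohomology of analytic spaces over $\Qp$ by means of a stack. He proves that it
fits in a cartesian square of the same kind, and obtains analogs of (3) and (4)
\cite[Theorems 1.14, 1.15, 1.17]{Ha}. His comparison with the Fontaine--Messing theory goes
through the Hyodo--Kato description of Colmez and Nizio{\l} \cite{CN}, the analytic
counterpart of the one in \cite{NN}. What we add is a direct proof, for every perfect $k$,
that \eqref{logsyn} itself makes the square cartesian.

For a single representation, the first cohomology of \eqref{def} is the group $H^1_g$ of
Bloch and Kato \cite{BK}, and $\exp^*$ is Kato's dual exponential \cite{Ka2}. The equality
$H^1_g=H^1_{\st}$ goes back to Hyodo. The use of Dwork's trick on syntomic complexes is due
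to Langer \cite{La}. Logarithms of periods similar to ours occur in explicit reciprocity
laws \cite{Co}. Section \ref{geom} is a shortened form of the argument of \cite{NN}.

\subsection{Notation and conventions}
Put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$. Let $C$ be the completion of $\ovk$ and $\chi$
the cyclotomic character. A variety is a reduced separated scheme of finite type. An
isocrystal is a finite dimensional $K_0$-vector space $D$ with a semilinear bijection
$\phi$; tensor products with $D$ are over $W$. A representation is finite dimensional over
$\Qp$ unless we call it a Banach representation.

We work in derived $\infty$-categories, and all fiber products are homotopy fiber products.
We write $[A]^{\phi=p^r}$ for the mapping fiber of $1-p^{-r}\phi$, and
$A^\wedge=\holim_m A/F^m$ for the completion of a filtered complex. Algebras are
$E_\infty$-algebras. Over $\Qp$ these, and presheaves of them, can be replaced by
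commutative dg algebras. The sum over $r$ of the complexes \eqref{logsyn} is a graded
algebra, being the equalizer of two maps of graded algebras.

Topological $G_K$-modules are viewed as sheaves on the pro-\'etale site of $\Spec K$
\cite{BS}. Here $B^+_{\dr}$ is the limit of the Banach representations $B^+_{\dr}/t^m$, and
$B[1/t]$ is the colimit of the $t^{-m}B$. Short exact sequences of Banach representations
remain exact as sheaves. The functor $\RG(G_K,-)$ computes continuous cohomology of Banach
representations. It commutes with homotopy limits, and with filtered colimits of uniformly
bounded below complexes.

\section{Preliminaries}\label{prelim}
We first recall the period rings. Then we carry out the computation in Galois cohomology
on which the proof rests. Finally, we state the results of Beilinson that we need.

\subsection{The rings of periods}
We use Fontaine's rings $\Ainf=W(\so_C^\flat)$, $A_{\crr}$, $B^+_{\crr}$, $B_{\crr}$,
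$B_{\st}$, $B^+_{\dr}$, $B_{\dr}$, the map $\theta$, and the element $t=\log[\varepsilon]$
\cite{Fo}. We identify $\Qp(r)$ with $\Qp t^r$. Fix a uniformizer $\pi$ of $K$ and a system
$\pi^\flat$ of $p$-power roots of $\pi$. They will be used only inside proofs. Put
$u=[\pi^\flat]$ and define $c:G_K\to\Z_p$ by $g(u)=[\varepsilon]^{c(g)}u$. We write $\ell$
for the class of the Kummer cocycle $g\mapsto c(g)t$, in any of the period rings. We have
$B_{\st}=B_{\crr}[\lambda]$ with $g(\lambda)=\lambda+c(g)t$.

Put $B^+=\bigcap_n\phi^n(B^+_{\crr})$, $P_m=(B^+_{\crr})^{\phi=p^m}\subset B^+$ and
$B_e=\bigcup_m t^{-m}P_m$. The map $x\mapsto\log[x]$ is a bijection
$1+\mathfrak m_C^\flat\to P_1$. For $m\geq0$ there are the fundamental exact sequences
\cite[5.3.7]{Fo}, \cite[\S1]{CF}
\begin{gather}
0\to\Qp t^m\to P_m\to B^+_{\dr}/t^m\to0,\label{fund1}\\
0\to P_m\to B^+_{\crr}\xrightarrow{1-p^{-m}\phi}B^+_{\crr}\to0.\notag
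\end{gather}
Hence $B_e\simeq[B_{\crr}]^{\phi=1}$ and, for $r\geq0$,
\begin{equation}\label{fund2}
\Qp(r)\simeq\big[F^rB^+_{\crr}\xrightarrow{1-p^{-r}\phi}B^+_{\crr}\big]
\simeq[B_{\crr}]^{\phi=p^r}\times_{B_{\dr}}F^rB_{\dr}.
\end{equation}

For $s>0$ define a valuation on $\Ainf[1/p,1/u]$ by
$v_s(\sum p^n[x_n])=\inf(n+sv(x_n))$, where $v(p^\flat)=1$. Fix a rational number $a$ with
$a<1<pa$. Let $B_s$ be the completion for $v_s$, and $B_I$ the completion for
$\min(v_a,v_{pa})$. Thus $B_I$ is the ring of functions on an annulus, and $B_a$, $B_{pa}$
are the rings of functions on its boundary circles. There are continuous equivariant maps
$B^+\to B_I\to B^+_{\dr}$ whose composition is the usual one, and Frobenius induces
$\phi:B_I\to B_{pa}\stackrel{\sim}{\to}B_a$. The complex $1-p^{-m}\phi:B_I\to B_a$ computes
the cohomology of $\so(m)$ on the Fargues--Fontaine curve. For $m\geq0$ this cohomology is
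$P_m$, placed in degree $0$ (\cite[\S8.2]{FF}, \cite[\S II.2.1]{FS}). Dividing by $t^m$ and
passing to the colimit, we get the exact sequence
\begin{equation}\label{annulus}
0\to B_e\to B_I[1/t]\xrightarrow{1-\phi}B_a[1/t]\to0.
\end{equation}

Let $R$ be the $p$-adically completed PD-envelope of $W[T]\to\so_K$, $T\mapsto\pi$, with
$\phi(T)=T^p$. It consists of the series $\sum a_iT^{\{i\}}$, where
$T^{\{i\}}=T^i/\lfloor i/e\rfloor!$ and $a_i\in W$ tends to $0$. Let $R_+$ be the ideal of
series without constant term.

\begin{lemma}\label{dwork}
Let $D$ be an isocrystal.
\begin{enumerate}
\item The map $1-\phi$ is bijective on $D\otimes R_+$.
\item The map $1-\phi$ is surjective on $D\otimes B^+_{\crr}$.
\item $(D\otimes B_{\crr})^{\phi=1}\cap(D\otimes B^+_{\dr})=(D\otimes B^+_{\crr})^{\phi=1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i\geq1$, the element $\phi^n(T^{\{i\}})$ is divisible by
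$\lfloor(p^n-1)/e\rfloor!$ in $R_+$. The valuation of this number grows exponentially in
$n$, while the denominators of $\phi^n$ on $D$ have valuation $O(n)$. So $\sum\phi^n$
converges to an inverse of $1-\phi$.

(2) Every element of $A_{\crr}$ is a sum $\sum a_iu^{\{i\}}$ with $a_i\in\Ainf$ tending
$p$-adically to $0$. The series $\sum\phi^n$ takes care of the terms with $i\geq1$, so it
suffices to treat $D\otimes\Ainf$. By the Dieudonn\'e--Manin theorem over $W(\overline k)$,
we need $1-p^d\phi^h$ to be surjective on $\Ainf[1/p]$ for $d\in\Z$, $h\geq1$. If $d\neq0$,
use a geometric series in $(p^d\phi^h)^{\pm1}$. If $d=0$, reduce modulo $p$ and solve an
Artin--Schreier equation.

(3) The coordinates of an element on the left span a $K_0$-subspace
$Z\subset B_{\crr}\cap B^+_{\dr}$ with $\phi(Z)=Z$. By \cite[5.3.7]{Fo}, if $x\in B_{\crr}$
and $\phi^n(x)\in B^+_{\dr}$ for all $n\geq0$, then $\phi^2(x)\in B^+_{\crr}$. Hence
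$Z=\phi^2(Z)\subset B^+_{\crr}$.
\end{proof}

\subsection{Galois cohomology}
We use three classical theorems, all valid for perfect $k$.
\begin{itemize}
\item (Tate \cite{Ta}) The groups $H^i(G_K,C(n))$ vanish, except for $H^0(G_K,C)=K$ and
$H^1(G_K,C)=K\log\chi$.
\item (Colmez--Fontaine \cite{CF}) Every weakly admissible filtered $(\phi,N)$-module is
$D_{\st}(V)$ for a semistable representation $V$.
\item (The monodromy theorem, \cite[Theorems 0.7, 6.2]{Be}) De Rham representations are
potentially semistable. A de Rham extension of two semistable representations is
semistable.
\end{itemize}
If $V$ is de Rham, then $V\otimes B^+_{\dr}$ is a sum of modules $t^nB^+_{\dr}$. So Tate's
theorem gives
\begin{equation}\label{tate}
(1,\log\chi):\ F^0D_{\dr}(V)\oplus F^0D_{\dr}(V)[-1]\stackrel{\sim}{\to}\RG(G_K,V\otimes B^+_{\dr}),
\end{equation}
and likewise for $D_{\dr}(V)$ and $V\otimes B_{\dr}$.

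\begin{lemma}\label{vanish}
For every representation $V$ and $i\geq2$ we have $H^i(G_K,V\otimes B_e)=0$.
\end{lemma}
\begin{proof}
Let $M$ be a discrete $\overline k$-vector space with a continuous semilinear
$G_K$-action. The inertia group $I_K$ has cohomological dimension $\leq1$
\cite[II.3.3]{Se}, and the groups $H^j(I_K,M)$ are acyclic for $\Gal(\overline k/k)$ by
Hilbert 90. Hence $H^i(G_K,M)=0$ for $i\geq2$.

The group $\Lambda=1+p^\flat\so_C^\flat$ is a stable lattice in the Banach space $P_1$. Its
reduction modulo $p$ is $\Lambda/(1+(p^\flat)^p\so_C^\flat)$, an iterated extension of the
modules $(p^\flat)^j\so_C^\flat/(p^\flat)^{j+1}\so_C^\flat$, $1\leq j<p$. These are of the
above type, and remain so after tensoring with a stable lattice $V^\circ\subset V$. Thus
$H^i(G_K,V^\circ\otimes\Lambda/p^n)$ vanishes for $i\geq2$, and has surjective transition
maps for $i=1$. In the limit, $H^i(G_K,V\otimes P_1)=0$ for $i\geq2$ and all $V$. By
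\eqref{fund1}, $t^{-m}P_m/t^{-1}P_1$ is an iterated extension of twists of $C$. The same
argument applies to these, with the lattice $\so_C$. Now let $m$ tend to infinity.
\end{proof}

For a de Rham representation $V$ put
\begin{align*}
C_g(V)&:=\RG(G_K,V)\times_{\RG(G_K,V\otimes B^+_{\dr})}F^0D_{\dr}(V),\\
\tC(V)&:=\RG(G_K,V\otimes B_e)\times_{\RG(G_K,V\otimes B_{\dr})}D_{\dr}(V),
\end{align*}
and $H^i_g(V):=H^iC_g(V)$. Both functors take short exact sequences to distinguished
triangles and have cup products. The second depends only on the semilinear
$B_e$-representation $V\otimes B_e$. By \eqref{tate}, $H^0_g(V)=V^{G_K}$, and $H^1_g(V)$ is
the kernel of $H^1(G_K,V)\to H^1(G_K,V\otimes B^+_{\dr})$. By \eqref{tate} and Lemma
\ref{vanish}, $H^i\tC(V)=0$ for $i\geq3$, and there is an exact sequence
\begin{equation}\label{four}
0\to H^1\tC(V)\to H^1(G_K,V\otimes B_e)\to H^1(G_K,V\otimes B_{\dr})\to H^2\tC(V)\to0.
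\end{equation}
By \eqref{fund2}, $C_g(V)$ is the fiber of $\tC(V)\to D_{\dr}(V)/F^0$. Therefore
\begin{equation}\label{gtilde}
H^1_g(V)\twoheadrightarrow H^1\tC(V),\qquad H^i_g(V)\stackrel{\sim}{\to}H^i\tC(V)\quad(i\geq2).
\end{equation}
To control $H^2$ we must produce classes in $H^1(G_K,V\otimes B_e)$. They will come from
the annulus.

\begin{lemma}\label{cocycle}
For each $\alpha\in K$ there is a class $z_\alpha\in H^1(G_K,B_I)$ whose images in the
cohomology of $B_a$, $B_{pa}$ and $B^+_{\dr}$ are, respectively,
$$0,\qquad-\Tr_{K/K_0}(\alpha)\,\ell,\qquad\alpha\log\chi.$$
\end{lemma}
\begin{proof}
The kernel of $\theta$ on the domain $A=\so_K\otimes_W\Ainf$ is generated by $u-\pi$. So,
with $\eta=1-\pi/u$, the elements
\begin{equation}\label{wg}
w_g:=\frac{g(\eta)}{\eta}=1+\pi\,\frac{1-[\varepsilon]^{-c(g)}}{u-\pi}
\end{equation}
form a continuous cocycle with values in $1+\pi A$. Its logarithm converges in
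$K\otimes_{K_0}B_I$. Let $z_\alpha$ be the class of $g\mapsto\Tr_{K/K_0}(\alpha\log w_g)$.

In $K\otimes B_a$ the element $\pi/u$ is topologically nilpotent, so
$\log w_g=(g-1)\log\eta$. In $K\otimes B_{pa}$ the element $u/\pi$ is topologically
nilpotent. Since $1-u/\pi=-\eta u/\pi$, we have there
$$\log w_g=(g-1)\log(1-u/\pi)-c(g)t.$$
This gives the first two images.

By Tate's theorem the third can be computed after applying $\theta$. Over $B^+_{\dr}$ the
trace is a sum over the $K_0$-embeddings $\sigma:K\to\ovk\subset B^+_{\dr}$. If $\sigma$ is
not the inclusion, then $\theta(u-\sigma(\pi))\neq0$, so by \eqref{wg} the image of $w_g$ in
$C$ is $1$. If $\sigma$ is the inclusion, then $\eta$ is a uniformizer of $B^+_{\dr}$, so
the image of $w_g$ is $\chi(g)g(y)/y$ with $y=\theta(\eta/t)\in C^*$. Thus our cocycle maps
to $\alpha\log\chi(g)+(g-1)(\alpha\log y)$, where $\log:C^*\to C$ is the branch that kills
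$p$ and the Teichm\"uller representatives.
\end{proof}

Let $\Sigma_n\subset B_{\st}$ be the space of polynomials over $\Qp$ of degree $\leq n$ in
$x=\lambda/t$, and let $\Sigma_{-1}=0$. We have $g(x)=\chi(g)^{-1}(x+c(g))$. So $\Sigma_1$ is
the semistable extension of $\Qp(-1)$ by $\Qp$ given by the Kummer class of $\pi$, and
$\Sigma_n\simeq\mathrm{Sym}^n\Sigma_1$. Since $(g-1)(x\otimes t)=1\otimes c(g)t$, the class
$\ell$ dies in $\Sigma_1\otimes B_{pa}$.

\begin{proposition}\label{key}
Let $V$ be crystalline. Then the map $H^2\tC(V)\to H^2\tC(V\otimes\Sigma_1)$ is zero.
Consequently, the cup product
$$H^1\tC(V(-1))\otimes H^1\tC(\Qp(1))\to H^2\tC(V)$$
is surjective.
\end{proposition}
\begin{proof}
Put $D=D_{\crr}(V)$ and $V'=V\otimes\Sigma_1$. The group $H^1(G_K,V\otimes B_{\dr})$ is
spanned by the classes $d\alpha\log\chi$ with $d\in D$ and $\alpha\in K$. By \eqref{four}, it
suffices to show that the image of such a class in $H^1(G_K,V'\otimes B_{\dr})$ comes from
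$H^1(G_K,V'\otimes B_e)$.

Since $\phi(D)=D$, we have $D\subset V\otimes B^+[1/t]$. Hence we can form the class
$d\cdot z_\alpha\in H^1(G_K,V'\otimes B_I[1/t])$, which lifts $d\alpha\log\chi$. By Lemma
\ref{cocycle} it dies in $V'\otimes B_a[1/t]$ and in $V'\otimes B_{pa}[1/t]$. So it is
killed by $1-\phi$, and by \eqref{annulus} it comes from $H^1(G_K,V'\otimes B_e)$.

It follows that the boundary map $H^1\tC(V(-1))\to H^2\tC(V)$ of the extension $V'$ is
surjective. Up to sign, this map is the cup product with the boundary of
$1\in H^0\tC(\Qp)$ for the extension $\Sigma_1(1)$.
\end{proof}

\begin{lemma}\label{filtr}
Every $(\phi,N)$-module $D$ underlies $D_{\st}(V)$ for a semistable $V$ that is an iterated
extension of crystalline representations. If $N=0$, then $V$ is crystalline.
\end{lemma}
\begin{proof}
Take a Jordan--H\"older series of $D$. Each graded piece is simple. So it has $N=0$, and any
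filtration on it with $t_H=t_N$ is weakly admissible. Split the series of $K$-vector spaces
in $D\otimes K$ and take the direct sum of such filtrations. Extensions of weakly admissible
modules are weakly admissible, so the theorem of Colmez--Fontaine applies.
\end{proof}

\begin{theorem}\label{ext}
For de Rham $V$ there is an isomorphism of $\delta$-functors
$H^i_{\st}(G_K,V)\simeq H^i_g(V)$. If $V$ is semistable, these groups are also the
$\Ext$-groups in the category of semistable representations.
\end{theorem}
\begin{proof}
The iterated boundaries of $1\in H^0_g(\Qp)$ define a map of $\delta$-functors
$\Ext^i(\Qp,V)\to H^i_g(V)$, bijective for $i=0$. By dimension shifting, it suffices to show
that each class in $H^i_g(V)$, $i>0$, dies in some de Rham representation containing $V$,
which is semistable if $V$ is. A class in $H^1_g(V)$ dies in the extension that it defines.
This extension is de Rham, and it is semistable if $V$ is. For $i\geq3$ the groups vanish.
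So let $i=2$. We claim that
\begin{equation}\label{colim}
\varinjlim_nH^2_g(V\otimes\Sigma_n)=0\qquad\text{for $V$ semistable.}
\end{equation}

Suppose first that $V$ is crystalline. We show by induction on $n\geq0$ that
$H^2_g(V\otimes\Sigma_{n-1})\to H^2_g(V\otimes\Sigma_n)$ is zero. This is clear for $n=0$.
For $n\geq1$, the inductive hypothesis shows that $H^2_g(V\otimes\Sigma_n)$ injects into
$H^2_g(V\otimes\Sigma_n/\Sigma_{n-2})$. The inclusion
$\Sigma_{n-1}/\Sigma_{n-2}\subset\Sigma_n/\Sigma_{n-2}$ is isomorphic to
$\Qp(1-n)\subset\Sigma_1(1-n)$. So Proposition \ref{key} for $V(1-n)$ and \eqref{gtilde}
complete the induction.

The left side of \eqref{colim} is half exact in $V$, so it also vanishes on semistable
iterated extensions of crystalline representations. By \eqref{gtilde} it depends only on
$V\otimes B_e=(D_{\st}(V)\otimes B_{\st})^{\phi=1,N=0}$, hence only on the $(\phi,N)$-module
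underlying $D_{\st}(V)$. Now \eqref{colim} follows from Lemma \ref{filtr}.

A general $V$ becomes semistable over a finite extension $L$, and embeds in
$\Ind_L^K(V|_{G_L})$. By Shapiro's lemma, $C_g(\Ind^K_L(-))$ is the functor $C_g$ of the
field $L$. We conclude by \eqref{colim} over $L$.
\end{proof}

\subsection{$h$-topology and the theorems of Beilinson}\label{pairs}
A \emph{semistable pair} $Y=(U,\ovu)$ over $K$ consists of a regular proper flat
$\so_K$-scheme $\ovu$ and a dense open subset $U$ of its generic fiber. The complement of
$U$ must be a divisor with normal crossings, and the closed fibers of $\ovu$ over
$\Gamma(\ovu,\so)$ must be reduced \cite[2.2]{BE1}. We view $Y$ as a log-scheme and write
$Y_n$ for its reduction modulo $p^n$. For $L/K$ finite, let $S_L$ be the pair
$(\Spec L,\Spec\so_L)$, and let $S=S_K$. A connected $Y$ is log-smooth and of Cartier type
over $S_{K_Y}$, where $K_Y=\Gamma(\ovu_K,\so)$. Given $K_Y\subset L\subset\ovk$, we write
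$Y_L$ and $\ovy$ for its base changes to $\so_L$ and $\so_{\ovk}$. Semistable pairs over
$\ovk$ are the disjoint unions of pairs $\ovy$. Let $\spp_K$ be the category of disjoint
unions of pairs $Y_L$.

By de Jong's theorem, semistable pairs form a base for the $h$-topology on varieties, over
$K$ as well as over $\ovk$, and so do all arithmetic pairs \cite[2.5]{BE1}. Hence so does
the intermediate category $\spp_K$. Sheaves on a base are equivalent to $h$-sheaves on
varieties \cite[2.1]{BE1}. In particular, functors satisfying $h$-descent, and maps between
them, correspond exactly to their restrictions to a base. Torsion \'etale cohomology
satisfies $h$-descent. So does Deligne's filtered de Rham complex $\RG_{\dr}(X)$, which is
log de Rham cohomology on pairs \cite[2.4]{BE1}. We have
$H^j(F^r\RG_{\dr}(X))=F^rH^j_{\dr}(X)$, and this group vanishes for $j<r$ \cite{De}.

Let $\RG_{\crr}(Y)_n$ be the log-crystalline cohomology of $Y_n$ over $\Z/p^n$ (equivalently,
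over $W/p^n$), filtered by the cohomology of the sheaves $\sj^{[m]}$. Put
$\RG_{\crr}(Y)=(\holim_n\RG_{\crr}(Y)_n)[1/p]$.

\begin{theorem}[Beilinson]\label{beil}\leavevmode
\begin{enumerate}
\item[(a)] \cite[1.11, 1.14, 1.15]{BE2} Let $Y\in\spp_K$ with $K_Y=K$, and let
$f:Y_1\to S_1$. Then $\mathrm Rf_{\crr*}\so$ is a non-degenerate perfect $F$-crystal, and its
formation commutes with base change. The category of such crystals on $S_1$, up to isogeny,
is equivalent to the bounded derived category of effective $(\phi,N)$-modules. A module
with $N=0$ and $\phi$-stable lattice $\Lambda$ corresponds to the constant crystal
$\Lambda\otimes_W\so$.
\item[(b)] \cite[2.3]{BE2}, \cite[3.3]{BE1}; see also \cite[10.14]{Bh}. Over $\ovk$, the
$h$-sheafification of $\ovy\mapsto\RG_{\crr}(\ovy)_n$ is the constant sheaf $A_{\crr}/p^n$,
compatibly with filtrations. For $\ovy=(U,\ovu)$ this gives a filtered period map
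$\rho_{\crr}:\RG_{\crr}(\ovy)\to\RG(U_{\et},\Qp)\otimes B^+_{\crr}$.
\item[(c)] \cite[1.18, 2.4, 3.2, 3.4--3.6]{BE2} The map $\rho_{\crr}[1/t]$ is a
quasi-isomorphism. As a $\phi$-module, $H^j_{\crr}(\ovy)$ is isomorphic to
$D\otimes B^+_{\crr}$ for an isocrystal $D$ over a finite extension of $k$. There are
identifications
$$\RG_{\crr}(\ovy)\otimes_{B^+_{\crr}}B^+_{\dr}\simeq\RG_{\crr}(\ovy)^\wedge
\simeq\RG_{\dr}(U)\otimes_{\ovk}B^+_{\dr},$$
the second one filtered, under which the completion of $\rho_{\crr}$ is the de Rham period
map.
\item[(d)] \cite[3.6]{BE1} For every variety $X$ over $\ovk$, the de Rham period map is a
filtered isomorphism $H^j_{\dr}(X)\otimes_{\ovk}B_{\dr}\simeq H^j(X_{\et},\Qp)\otimes B_{\dr}$.
\end{enumerate}
\end{theorem}

\section{Syntomic cohomology}
In this section we bring Beilinson's period maps down to $K$, define syntomic cohomology,
and prove part (1) of Theorem \ref{main}.

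\subsection{Period maps over $K$}
For a variety $q:X\to\Spec K$ and a period module $B$, put
$$E(X):=(\holim_n\mathrm Rq_*\Z/p^n)[1/p],\qquad\RG(X,B):=\RG(G_K,E(X)\otimes_{\Qp}B).$$
The complex $E(X)$ is the perfect complex $\RG(X_{\ovk,\et},\Qp)$ with its continuous Galois
action, and $H^j(E(X)\otimes B)=H^j(X_{\ovk,\et},\Qp)\otimes B$. Since $E$ satisfies
$h$-descent, so does $\RG(-,B)$. We have $\RG(X,\Qp(r))=\RG(X_{\et},\Qp(r))$ and, by
perfectness,
$$\RG(X,F^mB^+_{\crr})=(\holim_n\RG(X_{\et},F^m(A_{\crr}/p^n)))[1/p].$$

\begin{lemma}[cf.\ {\cite[Lemma 2.7]{La}}]\label{hodge}
For $Y=(U,\ovu)\in\spp_K$ there is a natural quasi-isomorphism of filtered algebras
$\RG_{\crr}(Y)^\wedge\simeq\RG_{\dr}(U)$. If $K_Y=K$, it is induced by restriction to the
crystalline cohomology of $Y$ relative to $S$.
\end{lemma}
\begin{proof}
Let $\Omega_m=\RG(\ovu,\mathrm L\Omega_{Y/W}/F^m)$ be derived log de Rham cohomology modulo
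$F^m$. Since $Y$ is a log complete intersection over $W$, we have
$\Omega_m\otimes^{\mathrm L}\Z/p^n\simeq\RG_{\crr}(Y)_n/F^m$ by the theorem of Illusie and
Olsson \cite[1.9]{BE2}. The log cotangent complex is perfect and $\ovu$ is proper. So
$\Omega_m$ is a perfect $W$-complex, hence $p$-adically complete. Therefore
$\RG_{\crr}(Y)/F^m\simeq\Omega_m[1/p]$. The generic fiber of $Y$ is log-smooth over $K_0$, so
the natural projection identifies $\Omega_m[1/p]$ with $\RG_{\dr}(U)/F^m$. If $K_Y=K$, this
projection factors through the de Rham complex of $Y/S$, which proves the last claim.
\end{proof}

\begin{proposition}\label{period}
There are natural maps of filtered algebras
$$\rho_{\crr}:\RG_{\crr}(Y)\to\RG(U,B^+_{\crr}),\qquad\rho_{\dr}:\RG_{\dr}(X)\to\RG(X,B^+_{\dr}),$$
for $Y=(U,\ovu)\in\spp_K$ and for varieties $X$ over $K$. The first commutes with $\phi$,
and its completion is the second for $X=U$. Over $\ovk$ they induce Beilinson's period maps.
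\end{proposition}
\begin{proof}
Let $\sa_n$ be the $h$-sheafification of $Y\mapsto\RG_{\crr}(Y)_n$ on $\spp_K$. Since
PD-envelopes commute with filtered colimits, there is a filtered quasi-isomorphism
\begin{equation}\label{cont}
\varinjlim_L\RG_{\crr}(Y_L)_n\simeq\RG_{\crr}(\ovy)_n.
\end{equation}
For $Y=S$ this yields a map to $\sa_n$ from the $h$-sheaf attached to the discrete
$G_K$-module $A_{\crr}/p^n$. Every $h$-covering of $\ovy$ by semistable pairs descends to a
covering of some $Y_L$ in $\spp_K$. So, by \eqref{cont} and Theorem \ref{beil}(b), this map
is a filtered quasi-isomorphism. We obtain
\begin{equation}\label{rhon}
\RG_{\crr}(Y)_n\to\RG(U_h,\sa_n)\stackrel{\sim}{\leftarrow}\RG(U_{\et},A_{\crr}/p^n).
\end{equation}
Taking the limit over $n$ and inverting $p$ gives $\rho_{\crr}$. By Lemma \ref{hodge}, its
completion is a natural map $\RG_{\dr}(U)\to\RG(U,B^+_{\dr})$ on $\spp_K$. Both sides satisfy
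$h$-descent, so it extends uniquely to all varieties. The last claim holds for $\rho_{\crr}$
by construction, and for $\rho_{\dr}$ by Theorem \ref{beil}(c).
\end{proof}

\subsection{Arithmetic syntomic cohomology}
\begin{definition}\label{defsyn}
For a variety $X$ over $K$ and $r\geq0$, put
$$\RG_{\syn}(X_h,r):=\RG(X,\Qp(r))\times_{\RG(X,F^rB_{\dr})}F^r\RG_{\dr}(X).$$
The arithmetic period map $\rho_{\syn}$ is the first projection.
\end{definition}
The sum over $r$ is a fiber product of graded algebras satisfying $h$-descent. Hence it is a
graded algebra satisfying $h$-descent, and $\rho_{\syn}$ is multiplicative. If $X$ is a
variety over a finite extension $L$ of $K$, the maps \eqref{rhon} are the same for the base
fields $K$ and $L$, and therefore so is $\RG_{\syn}(X_h,r)$.

Let $Y=(U,\ovu)\in\spp_K$. By \eqref{logsyn}, \eqref{fund2} and Proposition \ref{period},
$\rho_{\crr}$ induces a commutative diagram
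$$\xymatrix@R=16pt{
\RG_{\syn}(Y,r)\ar[r]\ar[d] & F^r\RG_{\crr}(Y)\ar[r]\ar[d]^{\rho_{\crr}} & F^r\RG_{\dr}(U)\ar[d]^{\rho_{\dr}}\\
\RG(U,\Qp(r))\ar[r] & \RG(U,F^rB^+_{\crr})\ar[r] & \RG(U,F^rB_{\dr}).
}$$
Its outer rectangle defines a map of graded algebras, natural in $Y$,
$$\beta_Y:\RG_{\syn}(Y,*)\to\RG_{\syn}(U_h,*).$$

\subsection{Comparison with log-syntomic cohomology}
We begin with the pair $S$, but allow coefficients in an isocrystal $D$. Here
$\RG_{\crr}(S)^\wedge=K$, and $\rho_{\dr}$ is the inclusion of $K$ in $B^+_{\dr}$.

\begin{proposition}\label{point}
For every isocrystal $D$, the following square is cartesian:
$$\xymatrix@R=16pt{
[D\otimes\RG_{\crr}(S)]^{\phi=1}\ar[r]^-{\rho_{\crr}}\ar[d] & [\RG(G_K,D\otimes B_{\crr})]^{\phi=1}\ar[d]\\
D\otimes K\ar[r] & \RG(G_K,D\otimes B_{\dr}).
}$$
\end{proposition}
\begin{proof}
By Lemma \ref{filtr}, $D=D_{\crr}(V)$ for a crystalline $V$. Let $\Gamma_D$ be the upper left
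corner and $\tC_D$ the fiber product of the other three, so that $\tC_D\simeq\tC(V)$. The map
$\beta:\Gamma_D\to\tC_D$ is natural and exact in $D$. It is compatible with cup products,
since $\rho_{\crr}$ is a map of algebras.

The complex $\RG_{\crr}(S)$ is $R[1/p]\to R[1/p]\dlog T$, and $R=W\oplus R_+$. By Lemma
\ref{dwork}(1),
$$\Gamma_D\simeq\big[D\oplus D\dlog T[-1]\big]^{\phi=1},\qquad\phi(\dlog T)=p\dlog T.$$
Thus $\Gamma_D$ and $\tC_D$ both lie in degrees $0,1,2$, and $H^0(\beta)$ is the identity of
$D^{\phi=1}$.

\emph{Degree $1$.} Up to sign, $\dlog T$ is the class of the $(1+\sj)$-torsor of lifts of
$\pi$ to the log-structure of a thickening, pushed out by $\log:1+\sj\to\so$. On the
thickening $A_{\crr}$ this torsor has the section $u$. Hence
$\rho_{\crr}(\dlog T)=\pm\ell$. We get a map of exact sequences
$$\xymatrix@R=16pt@C=11pt{
0\ar[r] & D/(1-\phi)\ar[r]\ar@{=}[d] & H^1\Gamma_D\ar[r]\ar[d] & (D\dlog T)^{\phi=1}\ar[r]\ar[d]^{\dlog T\mapsto\pm\ell} & 0\\
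0\ar[r] & D/(1-\phi)\ar[r] & H^1(G_K,V\otimes B_e)\ar[r] & H^1(G_K,D\otimes B_{\crr})^{\phi=1}\ar[r] & 0.
}$$
Consider the exact sequence $0\to B_{\crr}\to B_{\st}\xrightarrow{d/d\lambda}B_{\st}\to0$.
Since $B_{\st}^{G_K}=K_0$, it shows that multiplication by $\ell$ identifies $D$ with the
kernel of $H^1(G_K,D\otimes B_{\crr})\to H^1(G_K,D\otimes B_{\st})$. So the middle arrow is
injective, and its image consists of the classes that die in $V\otimes B_{\st}$. This arrow
factors through the subgroup $H^1\tC(V)$. Conversely, by \eqref{gtilde}, each class of that
subgroup comes from a de Rham extension of $\Qp$ by $V$. Such an extension is semistable, so
the class dies in $V\otimes B_{\st}$. Hence $H^1(\beta)$ is bijective, for every $D$.

\emph{Degree $2$.} By Proposition \ref{key}, $H^2\tC_D$ is spanned by products of classes of
degree $1$. So $H^2(\beta)$ is surjective. Let $y\in H^2\Gamma_D=D/(1-p\phi)$ lie in its
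kernel, and lift $y$ to $\tilde y\in D$. Define an isocrystal $D'=D\oplus K_0d$ by
$p\phi(d)=d-\tilde y$. Then $y$ dies in $H^2\Gamma_{D'}$, so it is the boundary of some
$y'\in H^1\Gamma_{D'/D}$. The boundary of $\beta(y')$ vanishes, so $\beta(y')$ lifts to
$H^1\tC_{D'}$. By the result in degree $1$, $y'$ lifts to $H^1\Gamma_{D'}$. Hence $y=0$.
\end{proof}

\begin{theorem}\label{comparison}
For every $Y\in\spp_K$, the map $\beta_Y$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
We may assume that $Y$ is connected and that $K_Y=K$. It suffices to show that the square
\begin{equation}\label{sqY}
\begin{gathered}\xymatrix@R=16pt{
[\RG_{\crr}(Y)]^{\phi=p^r}\ar[r]\ar[d] & [\RG(U,B_{\crr})]^{\phi=p^r}\ar[d]\\
\RG_{\dr}(U)\ar[r] & \RG(U,B_{\dr})
}\end{gathered}
\end{equation}
is cartesian. Indeed, by Lemma \ref{hodge} and \eqref{fund2}, $\beta_Y$ is the induced map
$$[\RG_{\crr}(Y)]^{\phi=p^r}\times_{\RG_{\dr}(U)}F^r
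\to[\RG(U,B_{\crr})]^{\phi=p^r}\times_{\RG(U,B_{\dr})}F^r,$$
where $F^r$ stands for $F^r\RG_{\dr}(U)$.

\emph{Step 1: a square with coefficients.} Let $\sff$ be a non-degenerate perfect
$F$-crystal on $S_1$. It defines a crystal on each $S_{L,n}$ over $\Z/p^n$. Let
$\Gamma_{L,n}(\sff)$ be its cohomology, filtered by the cohomology of
$\sff\otimes^{\mathrm L}\sj^{[m]}$, and put
$\Gamma(\sff)=(\holim_n\Gamma_{K,n}(\sff))[1/p]$. Sheafifying $L\mapsto\Gamma_{L,n}(\sff)$ on
the \'etale site of $K$ gives a filtered complex of discrete $G_K$-modules. As in
\eqref{cont}, it is the cohomology of $\sff$ on $\overline S_n$. This is
$\sff(A_{\crr}/p^n)$, with the filtration induced from $A_{\crr}/p^n$, because
$A_{\crr}/p^n$ is the universal PD-thickening of $\overline S_n$ \cite[1.17]{BE2}. In the
limit we get a filtered map $\Gamma(\sff)\to\RG(G_K,\sff(A_{\crr})[1/p])$ commuting with
$\phi$, where $\sff(A_{\crr})$ is a perfect $A_{\crr}$-complex. This map and its completion
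give a square
\begin{equation}\label{sqF}
\begin{gathered}\xymatrix@R=16pt{
[\Gamma(\sff)]^{\phi=p^r}\ar[r]\ar[d] & [\RG(G_K,\sff(A_{\crr})\otimes_{A_{\crr}}B_{\crr})]^{\phi=p^r}\ar[d]\\
\Gamma(\sff)^\wedge\ar[r] & \RG(G_K,\sff(A_{\crr})\otimes_{A_{\crr}}B_{\dr}).
}\end{gathered}
\end{equation}
Evaluation on the trivial thickenings $S_n$, where $\sj$ vanishes, gives a map
$\mathrm{ev}:\Gamma(\sff)^\wedge\to\sff(S)[1/p]$.

\emph{Step 2: \eqref{sqF} is cartesian and $\mathrm{ev}$ is a quasi-isomorphism.} Both
constructions are exact functors of $\sff$ up to isogeny. Every $(\phi,N)$-module is an
iterated extension of modules with $N=0$. So, by Theorem \ref{beil}(a), we may assume that
$\sff=\Lambda\otimes_W\so$ is constant. Then $\mathrm{ev}$ is a quasi-isomorphism by Lemma
\ref{hodge} for $S$. The square \eqref{sqF} is the square of Proposition \ref{point} for
$D=(\Lambda[1/p],p^{-r}\phi)$.

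\emph{Step 3: for $\sff=\mathrm Rf_{\crr*}\so$ the two squares agree.} The multiplication maps
$\sff\otimes^{\mathrm L}\sj^{[m]}\to\mathrm Rf_{\crr*}\sj^{[m]}$ and \eqref{rhon} give filtered
maps
$$\Gamma_{L,n}(\sff)\to\RG_{\crr}(Y_L)_n\to\RG(U_{L,\et},A_{\crr}/p^n),$$
compatible with $L$, $n$ and $\phi$. They induce a map from \eqref{sqF} to \eqref{sqY}. On the
upper left corner it is the Leray quasi-isomorphism. On the lower left corner it is, by Lemma
\ref{hodge}, the map $\mathrm{ev}$ to $\sff(S)[1/p]=\RG_{\dr}(U)$. On the right column it is
induced by the map of perfect $B^+_{\crr}$-complexes
$$\sff(A_{\crr})[1/p]\simeq\RG_{\crr}(\ovy)\xrightarrow{\rho_{\crr}}E(U)\otimes B^+_{\crr},$$
which becomes a quasi-isomorphism after inverting $t$ by Theorem \ref{beil}(c). So
\eqref{sqY} is cartesian.
\end{proof}

A functor satisfying $h$-descent is the $h$-sheafification of its restriction to semistable
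pairs. Hence Theorem \ref{comparison} proves part (1) of Theorem \ref{main}, uniqueness
included. It also shows that Definition \ref{defsyn} agrees with the definition in \cite{NN}.

\section{Relation with \'etale cohomology}
In this section we prove parts (3)--(6) of Theorem \ref{main}. The geometric and arithmetic
cases are independent of each other.

\subsection{Geometric case}\label{geom}
Let $\ovy=(U,\ovu)$ be a semistable pair over $\ovk$. By \eqref{fund2}, Beilinson's map
$\rho_{\crr}$ induces a natural multiplicative map $\RG_{\syn}(\ovy,r)\to\RG(U_{\et},\Qp(r))$.
The target satisfies $h$-descent, so sheafification gives the geometric period map
$\rho_{\syn}$.

\begin{proposition}
For every variety $X$ over $\ovk$, the map $\rho_{\syn}$ induces
$\tau_{\leq r}\RG_{\syn}(X_h,r)\simeq\tau_{\leq r}\RG(X_{\et},\Qp(r))$.
\end{proposition}
\begin{proof}
The $h$-cohomology of a presheaf of complexes in degrees $\leq r$ depends only on its
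truncation $\tau_{\leq r}$. So it suffices to treat $\RG_{\syn}(\ovy,r)$. Put
$$M^j=H^j_{\crr}(\ovy),\qquad M^j_{\dr}=H^j_{\dr}(U)\otimes_{\ovk}B^+_{\dr},\qquad V^j=H^j(U_{\et},\Qp).$$
By Theorem \ref{beil}(c), Lemma \ref{dwork} applies to $(M^j,p^{-r}\phi)$. In particular
$1-p^{-r}\phi$ is surjective on $M^j$. Since the Hodge filtration on $\RG_{\dr}(U)$ is strict,
we get a map of long exact sequences
$$\xymatrix@R=16pt@C=14pt{
\cdots\ar[r] & H^j_{\syn}(\ovy,r)\ar[r]\ar[d] & (M^j)^{\phi=p^r}\ar[r]^-{\gamma_j}\ar[d] & M^j_{\dr}/F^r\ar[r]\ar[d] & \cdots\\
0\ar[r] & V^j(r)\ar[r] & M^j[1/t]^{\phi=p^r}\ar[r] & M^j_{\dr}[1/t]/F^r\ar[r] & 0.
}$$
The bottom row is \eqref{fund2} tensored with $V^j$, rewritten by Theorem \ref{beil}(c),(d).
Let $j\leq r$. Then $F^{r+1}H^j_{\dr}(U)=0$, so $F^r(M^j_{\dr}[1/t])=F^rM^j_{\dr}$. Hence the
right vertical map is injective, and by Lemma \ref{dwork}(3) the preimage of its image in
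$M^j[1/t]^{\phi=p^r}$ is $(M^j)^{\phi=p^r}$. Thus $\gamma_j$ is surjective with kernel
$V^j(r)$ for all $j\leq r$. The proposition follows.
\end{proof}

\subsection{Arithmetic case}
\begin{theorem}\label{ss}
Let $X$ be a variety over $K$, let $r\geq0$, and put $V^j=H^j(X_{\ovk,\et},\Qp(r))$.
\begin{enumerate}
\item There is a natural map of spectral sequences
$$\xymatrix@R=16pt{
H^i_{\st}(G_K,V^j)\ar@{=>}[r]\ar[d]^{\mathrm{can}} & H^{i+j}_{\syn}(X_h,r)\ar[d]^{\rho_{\syn}}\\
H^i(G_K,V^j)\ar@{=>}[r] & H^{i+j}(X_{\et},\Qp(r)).
}$$
\item The cone of $\rho_{\syn}$ is naturally quasi-isomorphic to $F^r\RG_{\dr}(X)[-1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $E=E(X)(r)$ and $F=F^r\RG_{\dr}(X)$. The map $\rho_{\dr}$ is adjoint to a map
$F\to E\otimes B^+_{\dr}$, where $F$ is viewed as a constant sheaf. Truncate this map and set
$$\mathrm{Fil}_j:=\RG(G_K,\tau_{\leq j}E)\times_{\RG(G_K,\tau_{\leq j}E\otimes B^+_{\dr})}\tau_{\leq j}F.$$
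This is a finite filtration of $\RG_{\syn}(X_h,r)$. By Theorem \ref{beil}(d), $V^j$ is de Rham
and $\rho_{\dr}$ identifies $H^j(F)$ with $F^0D_{\dr}(V^j)$. So the graded pieces are the
complexes $C_g(V^j)[-j]$, and Theorem \ref{ext} gives the upper spectral sequence. The
projection $\rho_{\syn}$ maps $\mathrm{Fil}_j$ to $\RG(G_K,\tau_{\leq j}E)$, and the latter
filtration defines the Hochschild--Serre spectral sequence. On $E_2$-terms we get the map of
$\delta$-functors $H^i_{\st}(G_K,-)\to H^i(G_K,-)$ that is the identity in degree $0$, which is
the canonical one. This proves (1).

The natural map $(\rho_{\dr},\log\chi\cup\rho_{\dr}):F\oplus F[-1]\to\RG(G_K,E\otimes B^+_{\dr})$
is compatible with the filtrations by $\tau_{\leq j}F$ and $\tau_{\leq j}E$. On graded pieces
it is \eqref{tate}, so it is a quasi-isomorphism. Thus the cone of $\rho_{\dr}$ is $F[-1]$, and
by Definition \ref{defsyn} so is the cone of $\rho_{\syn}$.
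\end{proof}

This proves parts (5) and (6) of Theorem \ref{main}, and part (3) is the case $X=\Spec K$. It
also gives the triangle \eqref{triangle}. Since $F^r\RG_{\dr}(X)$ lies in degrees $\geq r$, we
obtain the remaining half of part (4).

\begin{corollary}\label{range}
The map $\rho_{\syn}:H^i_{\syn}(X_h,r)\to H^i(X_{\et},\Qp(r))$ is bijective for $i\leq r$ and
injective for $i=r+1$.\qed
\end{corollary}

\section{Syntomic regulators}
It remains to prove parts (7) and (2) of Theorem \ref{main}. In both cases the classes we need
are lifted from \'etale cohomology by means of \eqref{triangle}.

\subsection{Syntomic Chern classes}
\begin{proposition}
There are functorial Chern classes $c^{\syn}_{i,j}:K_j(X)\to H^{2i-j}_{\syn}(X_h,i)$ such that
$\rho_{\syn}c^{\syn}_{i,j}=c^{\et}_{i,j}$.
\end{proposition}
\begin{proof}
Being natural, the triangle \eqref{triangle} extends to simplicial varieties. The de Rham
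cohomology of $B_\bullet GL_n$ is a polynomial algebra on classes of degree $2m$ and type
$(m,m)$, and its Hodge filtration is strict \cite[8.1.15, 9.1.1]{De}. So
$F^i\RG_{\dr}(B_\bullet GL_n)[-1]$ lies in degrees $>2i$, and so does its homotopy limit over
$n$. Hence
$$\rho_{\syn}:H^{2i}_{\syn}(B_\bullet GL_h,i)\stackrel{\sim}{\to}H^{2i}(B_\bullet GL_{\et},\Qp(i)).$$
Let $C_i^{\syn}$ be the preimage of the universal \'etale Chern class. The same isomorphism
holds for products of classifying spaces. So the $C^{\syn}_i$ satisfy the same universal
identities as the \'etale classes, such as the Whitney formula.

Gillet \cite[2.22]{Gi} attaches to a complex $\sa$ of sheaves on the big Zariski site and a
class in $H^{2i}(B_\bullet GL,\sa)$ functorial maps $K_j(X)\to H^{2i-j}(X,\sa)$. His
construction is natural in $\sa$. Apply it to $C^{\syn}_i$ and to the map $\rho_{\syn}$.
\end{proof}

\begin{remark}
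One recovers \cite[Theorem B]{NN} in the same way as there. Suppose that the \'etale Chern
class of $y\in K_{2r-i-1}(X)$ vanishes over $\ovk$. Since $H^0_{\st}=H^0$, its syntomic Chern
class lies in the first step of the filtration of Theorem \ref{ss}(1). So the \'etale regulator
of $y$ lies in $H^1_{\st}(G_K,H^i(X_{\ovk,\et},\Qp(r)))$.
\end{remark}

\subsection{The Bloch--Ogus property}
We use the criterion of D\'eglise and Mazzari \cite[1.4.10 and \S3.2]{DM}. Let
$(\sa_r)_{r\geq0}$ be a presheaf of graded commutative dg $\mathbf Q$-algebras on smooth
$K$-varieties that satisfies Nisnevich descent and is $\mathbb A^1$-invariant. Let
$\kappa\in H^1(\Gm,\sa_1)$ be a class that vanishes at $1$ and changes sign under inversion.
Assume that
\begin{equation}\label{stable}
(1,\kappa):\sa_{r+1}(X)\oplus\sa_r(X)[-1]\to\sa_{r+1}(X\times\Gm)
\end{equation}
is always a quasi-isomorphism. Then $\sa$ is represented by a rational motivic ring spectrum,
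whose cohomology and Borel--Moore homology form a Bloch--Ogus theory.

\begin{proposition}
Syntomic cohomology is a Bloch--Ogus theory.
\end{proposition}
\begin{proof}
By Corollary \ref{range}, $H^1_{\syn}(X_h,1)=H^1(X_{\et},\Qp(1))$. Let $\kappa$ be the Kummer
class of the coordinate $z$ of $\Gm$. It vanishes at $1$ and changes sign under inversion. Its
image in $H^1(\mathbb G_{m,\ovk,\et},\Qp)\otimes F^1B_{\dr}$ is nonzero, so its de Rham
component is a nonzero multiple of $\dlog z$. By the K\"unneth formulas for $E(X)$ and for
filtered de Rham cohomology, \eqref{stable} is a quasi-isomorphism for each of the three terms
in Definition \ref{defsyn}. These terms are also $\mathbb A^1$-invariant. Both properties pass
to the fiber product, so the criterion applies. The cohomology represented by a rational
motivic spectrum satisfies $h$-descent \cite[14.3.4]{CD}. Hence it agrees with syntomic
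cohomology on singular varieties as well.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{BE1} A.~Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. 25 (2012), 715--738.
\bibitem{BE2} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013), 1--51; numbering as in arXiv:1111.3316.
\bibitem{Be} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.
\bibitem{Bh} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.
\bibitem{BS} B.~Bhatt, P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015), 99--201.
\bibitem{BK} S.~Bloch, K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem{BO} S.~Bloch, A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.
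\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{Co} P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. 148 (1998), 485--571.
\bibitem{CF} P.~Colmez, J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.
\bibitem{CN} P.~Colmez, W.~Nizio{\l}, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. 13 (2020); arXiv:1905.04721.
\bibitem{DM} F.~D\'eglise, N.~Mazzari, \emph{The rigid syntomic ring spectrum}, J. Inst. Math. Jussieu 14 (2015), 753--799.
\bibitem{DN} F.~D\'eglise, W.~Nizio{\l}, \emph{On $p$-adic absolute Hodge cohomology and syntomic coefficients, I}, Comment. Math. Helv. 93 (2018); arXiv:1508.02567.
\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974), 5--77.
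\bibitem{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
\bibitem{FS} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{Fo} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque 223 (1994), 59--111.
\bibitem{FM} J.-M.~Fontaine, W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987), 179--207.
\bibitem{Gi} H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. 40 (1981), 203--289.
\bibitem{Ha} M.~Hauck, \emph{Rational analytic syntomic cohomology}, arXiv:2604.15193.
\bibitem{Ka} K.~Kato, \emph{Semi-stable reduction and $p$-adic \'etale cohomology}, Ast\'erisque 223 (1994), 269--293.
\bibitem{Ka2} K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\dr}$, I}, Lecture Notes in Math. 1553, Springer, 1993, 50--163.
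\bibitem{La} A.~Langer, \emph{Local points of motives in semistable reduction}, Compositio Math. 116 (1999), 189--217.
\bibitem{NN} J.~Nekov\'a\v{r}, W.~Nizio{\l}, \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}, with appendices by L.~Berger and F.~D\'eglise, Algebra Number Theory 10 (2016), 1695--1790; arXiv:1309.7620.
\bibitem{Se} J.-P.~Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math. 5, Springer, 1994.
\bibitem{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.
\end{thebibliography}
\end{document}
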